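\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\KK}{\mathbf K}
\newcommand{\GG}{\mathbf G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Infinite characters: a short proof]{A short construction of infinite characters on groups acting on trees and on $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Bekka proved that a countable group with a suitably non amenable action on a tree has uncountably many infinite dimensional irreducible unitary representations whose $C^*$-algebras contain the compact operators. We give a short, self-contained proof of this theorem under its original hypotheses. We orient the edges of the tree by independent coin tosses and twist the resulting Koopman representation by the sum of the signs along a geodesic. For a small twist, a spectral projection of a Laplacian has rank one, and its range generates the required representation. Neither the Julg--Valette deformation nor direct integrals are needed. The two lemmas on which the proof rests also give Bekka's theorem on $\GL_n(R)$ and $\SL_n(R)$, for all $n\geq 3$ at once and without Property (T).
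\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group, with maximal $C^*$-algebra $C^*(G)$. All representations in this note are unitary. An irreducible representation $(\sigma,\K)$ of $G$ is called \textbf{traceable} if every compact operator on $\K$ lies in $\sigma(C^*(G))$. Composing $\sigma$ with the operator trace then gives a character of $C^*(G)$ in the sense of \cite[Chapters 6 and 17]{Dix}. It is an \textbf{infinite character} when $\K$ is infinite dimensional. Two representations $\sigma$ and $\sigma'$ are \textbf{weakly equivalent} if $\Vert\sigma(a)\Vert=\Vert\sigma'(a)\Vert$ for all $a\in C^*(G)$.

Rosenberg \cite{Ros} showed that $\GL_n(\KK)$ has no infinite character when the field $\KK$ is algebraic over a finite field, and asked about other fields. Bekka \cite{Bek} answered this question by constructing infinite characters. Our purpose is to give simpler proofs of his results, the main one being the following.

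\begin{theorem}[Bekka]\label{Thm-Tree}
Let a countable group $G$ act on a tree $X$, and suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] all vertex stabilizers are finite and $G$ is non amenable;
\item[(b)] $X$ is locally finite, and the image of $G$ has non amenable closure in the locally compact group $\Aut(X)$.
\end{itemize}
Then $G$ has uncountably many infinite dimensional traceable irreducible representations, no two of which are weakly equivalent.
\end{theorem}

\begin{corollary}[Bekka]\label{Cor-Tree}
The conclusion of Theorem~\ref{Thm-Tree} holds for
\begin{itemize}
\item[(i)] $\GL_2(\KK)$ and $\SL_2(\KK)$, where $\KK$ is a global field;
\item[(ii)] $\SL_2(\ZZ)$;
\item[(iii)] the free groups $F_n$, $2\leq n\leq\infty$, for which the representations can be taken to be faithful.
\end{itemize}
\end{corollary}

The other results of \cite{Bek} concern matrices of larger size.

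\begin{theorem}[Bekka]\label{Thm-GLn}
Let $n\geq 3$, and let $R$ be a countable integral domain whose field of fractions is not algebraic over a finite field. Then each of $\GL_n(R)$ and $\SL_n(R)$ has an infinite dimensional traceable irreducible representation.
\end{theorem}

\begin{corollary}[Bekka]\label{Cor-GLn}
Let $n\geq 3$. Up to equivalence,
\begin{itemize}
\item[(i)] $\GL_n(\KK)$ has uncountably many such representations that are trivial on the centre, if $\KK$ is a countable field which is not algebraic over a finite field;
\item[(ii)] $\SL_n(\ZZ)$ has infinitely many such representations.
\end{itemize}
\end{corollary}

Our proofs compare with the earlier ones as follows.
\begin{itemize}
\item The only previous proof of Theorem~\ref{Thm-Tree} known to us is the one in \cite{Bek}. It quotes five properties of a family of representations due to Julg and Valette \cite{JuV} (see \cite{PyS,Szw,Jul} for other approaches to this family). It obtains a compact operator from them, and then finds an irreducible subrepresentation by analysing a direct integral. We use instead a family given by the single formula \eqref{Eq-Def} below, whose properties are checked in a few lines. It yields a projection of rank one, which makes irreducibility automatic.
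\item The proof of Theorem~\ref{Thm-GLn} in \cite{Bek} uses Mackey's irreducibility and restriction theorems. It treats $n=3$ by amenability and $n\geq4$ by Property (T). Ours uses only the non amenability of $\SL_2(R)$ and the two lemmas already needed for trees.
\end{itemize}

\begin{remark}
Several ideas used below come from earlier work.

(i) From \cite{Bek} we keep the plan of deforming a representation which contains the trivial one, of deducing infinite dimension from the decay of coefficients, and of separating representations by the norm of one element of $C^*(G)$. The induced representations in Section~\ref{S-GLn} are also taken from there.

(ii) Random orientations of a tree, and the associated skew product, appear in the work of Delabie and Zumbrunnen \cite[Section 4]{DeZ}; for the Gaussian counterpart, see \cite{AIM}. Twisting by the exponential of a cocycle is a classical device, which Gamm and Thom \cite[Section 2]{GaT} apply to the regular representation. Following a simple isolated eigenvalue along such a twist is the Nagaev--Guivarc'h method of probability theory; see \cite{Nag,CoG}.

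(iii) Bekka and Kalantar \cite{BeK} showed that a spectral gap produces compact operators in quasi-regular representations. The use of several copies of $\SL_2$, each acting with amenable stabilizers on a part of a coset space, occurs in Boutonnet's construction \cite{Bou} of characters of type $\mathrm{II}_\infty$ on $\SL_n(\ZZ)$.
\end{remark}

Section~\ref{S-Prelim} contains the two lemmas. Groups acting on trees are treated in Section~\ref{S-Tree}, and matrix groups of size $n\geq 3$ in Section~\ref{S-GLn}.

\section{Some preliminary results}\label{S-Prelim}

\subsection{$C^*$-algebras}
All our traceable representations come from the following standard observation.

\begin{lemma}\label{Lem-RankOne}
Let $\pi$ be a representation of $G$, let $\xi$ be a unit vector, and suppose that $\pi(q)$ is the orthogonal projection onto $\CC\xi$ for some $q\in C^*(G)$. Then the subrepresentation $(\sigma,\K)$ generated by $\xi$ is irreducible and traceable, and
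\[
\Vert\sigma(aq)\Vert=\Vert\pi(aq)\Vert=\Vert\pi(a)\xi\Vert\qquad\text{for all } a\in C^*(G).
\]
\end{lemma}

\begin{proof}
For $a,b\in C^*(G)$, the operator $\pi(aqb^*)$ is $\eta\mapsto\langle\eta\mid\pi(b)\xi\rangle\,\pi(a)\xi$. Taking $b=1$ gives the norms. Since $\pi(C^*(G))\xi$ is dense in $\K$, the restrictions of these operators to $\K$ span a dense subspace of the compact operators on $\K$. The algebra $\sigma(C^*(G))$ is norm closed, so it contains all compact operators on $\K$. In particular, $\sigma$ is irreducible.
\end{proof}

The element $q$ will be a function of a Laplacian. For a finite subset $S$ of $G$, put $\Delta_S=\sum_{g\in S}(1-g)^*(1-g)\in C^*(G)$, so that
\[
\langle\pi(\Delta_S)\xi\mid\xi\rangle=\sum_{g\in S}\Vert\pi(g)\xi-\xi\Vert^2 .
\]
For $\eps>0$, fix a continuous function $F_\eps:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\eps/3]$ and to $0$ on $[2\eps/3,\infty)$. If $\Delta\in C^*(G)$ is positive and the spectrum of $\pi(\Delta)$ misses $(\eps/3,2\eps/3)$, then $\pi(F_\eps(\Delta))=F_\eps(\pi(\Delta))$ is the spectral projection of $\pi(\Delta)$ for $[0,\eps/3]$.

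\subsection{Amenability}
A locally compact group is amenable if and only if each of its continuous affine actions on a non-empty compact convex subset of a locally convex space has a fixed point. Compact groups and solvable groups are amenable. For these facts, see \cite[Appendix G]{BHV}. The next lemma is a form of a well-known principle; compare \cite[Proposition 12]{Bek}.

\begin{lemma}\label{Lem-Gap}
Let $\GG$ be a non amenable locally compact group acting on a set $Y$ with closed amenable stabilizers, and let $G\to\GG$ be a homomorphism with dense image. Let $\rho$ be a representation of $G$ on a Hilbert sum $\bigoplus_{y\in Y}\HH_y$ such that $\rho(g)\HH_y=\HH_{gy}$ for all $g$ and $y$. Then $\rho(\Delta_S)\geq\eps I$ for some finite $S\subset G$ and some $\eps>0$.
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $\xi_k$ with $\Vert\rho(g)\xi_k-\xi_k\Vert\to0$ for all $g\in G$. We may assume that each $\xi_k$ has only finitely many non-zero components $\xi_k(y)$. By the Cauchy--Schwarz inequality, the probability measures $p_k(y)=\Vert\xi_k(y)\Vert^2$ on $Y$ satisfy
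\[
\Vert gp_k-p_k\Vert_1\leq 2\Vert\rho(g)\xi_k-\xi_k\Vert\to0\qquad\text{for all } g\in G.
\]

Let $\GG$ act continuously and affinely on a non-empty compact convex set $C$. The stabilizer of each $y\in Y$ fixes a point of $C$, so there is an equivariant map $\phi:Y\to C$. Let $c$ be a cluster point of the sequence $c_k=\sum_y p_k(y)\phi(y)$ in $C$. For $g\in G$ and every continuous linear functional $\lambda$, we have
\[
|\lambda(gc_k)-\lambda(c_k)|\leq\Vert gp_k-p_k\Vert_1\,\sup\nolimits_C|\lambda|\to0 .
\]
Thus $c$ is fixed by $G$, and by density it is fixed by $\GG$. Hence $\GG$ is amenable, a contradiction.
\end{proof}

\section{Proofs of Theorem~\ref{Thm-Tree} and Corollary~\ref{Cor-Tree}}\label{S-Tree}

\subsection{Proof of Theorem~\ref{Thm-Tree}}
Let $E$ be the set of unoriented edges of $X$, let $d$ be the distance between vertices, and fix a vertex $o$. Let $\GG$ be the discrete group $G$ in case (a), and the closure of the image of $G$ in $\Aut(X)$ in case (b). In both cases, $\GG$ is non amenable and its vertex stabilizers are compact.

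The stabilizer in $\GG$ of a non-empty finite set of edges is also compact, since the subgroup fixing all their endpoints is compact and has finite index in it. Moreover, the orbit $Go$ is unbounded. Otherwise $G$ would preserve the centre of the subtree spanned by $Go$, which is a vertex or an edge \cite[I.2.2]{Ser}, and $\GG$ would be compact.

An \emph{orientation} of $X$ is a function $\omega$ on ordered pairs of adjacent vertices such that $\omega(x,y)=-\omega(y,x)\in\{\pm1\}$. The group $G$ acts on the set $\Omega$ of orientations by $(g^{-1}\omega)(x,y)=\omega(gx,gy)$. For each $e\in E$, choose an ordering $(x,y)$ of its endpoints and put $s_e(\omega)=\omega(x,y)$. These coordinates identify $\Omega$ with $\{\pm1\}^E$. Let $\mu$ be the product of the uniform probability measures on the factors. It is $G$-invariant, because $s_e\circ g^{-1}=\pm s_{ge}$.

For vertices $x,y$ joined by the geodesic $x=x_0,x_1,\dots,x_m=y$, set
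\[
b_{x,y}(\omega)=\omega(x_0,x_1)+\dots+\omega(x_{m-1},x_m).
\]
Since $X$ is a tree and backtracking contributes zero, $b_{x,y}+b_{y,z}=b_{x,z}$. Also, $b_{x,y}\circ g^{-1}=b_{gx,gy}$. Hence $b_{o,gho}=b_{o,go}+b_{o,ho}\circ g^{-1}$, and so
\begin{equation}\label{Eq-Def}
(\pi_t(g)f)(\omega)=\exp\bigl(it\,b_{o,go}(\omega)\bigr)\,f(g^{-1}\omega)
\end{equation}
defines a representation $\pi_t$ of $G$ on $L^2(\Omega,\mu)$ for each $t\in[0,1]$.

The Walsh functions $w_A=\prod_{e\in A}s_e$, for $A\subset E$ finite, form an orthonormal basis of $L^2(\Omega,\mu)$. They satisfy $w_\emptyset=1$ and $\pi_0(g)w_A=\pm w_{gA}$.

\medskip
$\bullet$ \emph{First step.} For every $a\in C^*(G)$, the map $t\mapsto\pi_t(a)$ is norm continuous.

Indeed, $|b_{o,go}|\leq d(o,go)$, so $\Vert\pi_t(g)-\pi_{t'}(g)\Vert\leq|t-t'|\,d(o,go)$ for $g\in G$. The claim follows by taking linear combinations and uniform limits.

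\medskip
$\bullet$ \emph{Second step.} For $t\in(0,1]$, every matrix coefficient of $\pi_t$ tends to $0$ as $d(o,go)\to\infty$, and $\pi_t$ has no non-zero finite dimensional subrepresentation.

Indeed, by independence of the coordinates, the integral in
\[
\langle\pi_t(g)w_A\mid w_B\rangle=\pm\int_\Omega\exp(it\,b_{o,go})\,w_{gA}\,w_B\,d\mu
\]
is a product, over the edges, of factors of modulus at most $1$. Each edge $e$ of the geodesic $[o,go]$ outside $gA\cup B$ contributes $\int\exp(\pm its_e)\,d\mu=\cos t$. Therefore
\[
|\langle\pi_t(g)w_A\mid w_B\rangle|\leq(\cos t)^{\,d(o,go)-|A|-|B|},
\]
and the first assertion follows by linearity and density. If $\eta_1,\dots,\eta_m$ were an orthonormal basis of a non-zero invariant subspace, we would have $\sum_j|\langle\pi_t(g)\eta_1\mid\eta_j\rangle|^2=1$ for all $g$. This is impossible, since $Go$ is unbounded.

\medskip
$\bullet$ \emph{Third step.} There are $q\in C^*(G)$ and $\tau\in(0,1]$ such that $\pi_t(q)$ is an orthogonal projection of rank one for all $t\in[0,\tau]$, and $\pi_0(q)$ is the projection onto the constants.

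Indeed, let $Y$ be the set of non-empty finite subsets of $E$. Lemma~\ref{Lem-Gap} applies to the restriction of $\pi_0$ to $1^\perp=\bigoplus_{A\in Y}\CC w_A$. It gives $S$ and $\eps$ such that $\pi_0(\Delta_S)\geq\eps I$ on $1^\perp$, while $\pi_0(\Delta_S)1=0$. By the first step, there is $\tau\in(0,1]$ such that
\[
\Vert\pi_t(\Delta_S)-\pi_0(\Delta_S)\Vert\leq\eps/3\qquad\text{for all } t\in[0,\tau].
\]
For these $t$, the spectrum of the self-adjoint operator $\pi_t(\Delta_S)$ lies within $\eps/3$ of $\{0\}\cup[\eps,\infty)$. Put $q=F_\eps(\Delta_S)$. Then $(\pi_t(q))_{t\in[0,\tau]}$ is a norm continuous path of orthogonal projections, starting at the projection onto the constants. The rank is constant along this path, since projections at distance less than $1$ have the same rank.

\medskip
$\bullet$ \emph{Fourth step.} For $t\in[0,\tau]$, let $\xi_t$ be a unit vector in the range of $\pi_t(q)$, and let $\sigma_t$ be the subrepresentation of $\pi_t$ generated by $\xi_t$. An uncountable subfamily of $(\sigma_t)_t$ has the required properties.

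Indeed, $\sigma_t$ is irreducible and traceable by Lemma~\ref{Lem-RankOne}. For $t>0$, it is infinite dimensional by the second step. In particular, $\pi_\tau(g)\xi_\tau\neq\xi_\tau$ for some $g\in G$. Put $a=(1-g)q$. By Lemma~\ref{Lem-RankOne},
\[
\Vert\sigma_t(a)\Vert=\Vert\pi_t(a)\Vert=\Vert\xi_t-\pi_t(g)\xi_t\Vert .
\]
This function of $t$ is continuous by the first step. It vanishes at $0$ and not at $\tau$, so it takes uncountably many positive values. Choose one $t$ for each of these values. The corresponding $\sigma_t$ give different norms to $a$, so no two of them are weakly equivalent. \qed

\subsection{Proof of Corollary~\ref{Cor-Tree}}
We use the same actions as \cite{Bek}.

(i) Let $\KK_v$ be a non archimedean completion of $\KK$. The group $\GL_2(\KK_v)$ acts continuously on a locally finite tree $X$ whose space of ends is the projective line $\KK_v\cup\{\infty\}$; see \cite[II.1]{Ser}. As $\SL_2(\KK)$ is dense in $\SL_2(\KK_v)$, the closure $\GG$ of the image of $G$ in $\Aut(X)$ contains the image of $\SL_2(\KK_v)$. The only translation invariant probability measure on $\KK_v\cup\{\infty\}$ is the Dirac mass at $\infty$, and $\SL_2(\KK_v)$ moves $\infty$. So $\GG$ fixes no probability measure on this compact space, and (b) holds.

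(ii) The non amenable group $\SL_2(\ZZ)\cong\ZZ/4\ZZ*_{\ZZ/2\ZZ}\ZZ/6\ZZ$ acts on its Bass--Serre tree with finite stabilizers \cite[I.4.2]{Ser}, so (a) holds.

(iii) Condition (a) holds for the action of $F_n$ on its Cayley tree. If $g\neq 1$, then $d(o,g^ko)\to\infty$ as $k\to\infty$. By the second step, $\sigma_t(g)\neq I$ for $t>0$. \qed

\section{Proofs of Theorem~\ref{Thm-GLn} and Corollary~\ref{Cor-GLn}}\label{S-GLn}

\subsection{Proof of Theorem~\ref{Thm-GLn}}
Let $G$ be $\GL_n(R)$ or $\SL_n(R)$, and let $\KK$ be the field of fractions of $R$. By hypothesis, $R$ contains a copy of $\ZZ$ or of $\FF_p[T]$. It is classical that $\SL_2(\ZZ)$ and $\SL_2(\FF_p[T])$ contain non abelian free groups (see the amalgam decompositions in \cite[I.4.2 and II.1.6]{Ser}). Hence $\SL_2(R)$ is non amenable.

Let $e_1,\dots,e_n$ be the standard basis of $\KK^n$. Let $H$ be the stabilizer in $G$ of the line $\ell_0=\KK e_1$, and let $Y=G\ell_0$ be its orbit. The set $Y$ is infinite, since it contains $\KK(e_1+re_2)$ for every $r\in R$. For $3\leq j\leq n$, let $L_j\subset H$ be the copy of $\SL_2(R)$ which acts on $\KK e_2\oplus\KK e_j$ and fixes the other basis vectors.

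Let $\sigma$ be a representation of $H$ such that
\begin{equation}\label{Eq-Finite}
\sigma(L_j)\text{ is finite for } 3\leq j\leq n.
\end{equation}
The representation $\pi=\Ind_H^G\sigma$ acts on a Hilbert sum $\bigoplus_{y\in Y}\HH_y$, where $\pi(g)\HH_y=\HH_{gy}$ and $H$ acts on $\HH_{\ell_0}$ by $\sigma$. Let $P$ be the orthogonal projection onto $\HH_{\ell_0}$.

\medskip
$\bullet$ \emph{First step.} We have $P=\pi(q)$ for some $q\in C^*(G)$.

Indeed, $N_j=L_j\cap\ker\sigma$ has finite index in $L_j$, so it is non amenable. It preserves the set
\[
Y_j=\{\KK x\in Y\mid (x_2,x_j)\neq(0,0)\}.
\]
The stabilizer in $N_j$ of $\KK x\in Y_j$ preserves the line $\KK(x_2,x_j)$ in $\KK^2$, so it is solvable. Let $P_j$ be the projection onto $\bigoplus_{y\in Y_j}\HH_y$; it commutes with $\pi(N_j)$. Lemma~\ref{Lem-Gap}, applied to each discrete group $N_j$, gives finite sets $S_j\subset N_j$ and $\eps>0$ such that $\pi(\Delta_{S_j})\geq\eps P_j$ for all $j$.

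Put $\Delta=\sum_{j=3}^n\Delta_{S_j}$. The sets $Y_j$ cover $Y\setminus\{\ell_0\}$, and the groups $N_j$ act trivially on $\HH_{\ell_0}$. Thus
\[
\pi(\Delta)\geq\eps(I-P)\qquad\text{and}\qquad\pi(\Delta)P=0,
\]
and we can take $q=F_\eps(\Delta)$.

\medskip
$\bullet$ \emph{Second step.} If $\sigma$ is moreover irreducible and finite dimensional, then $\pi$ is irreducible, traceable and infinite dimensional.

Indeed, let $\xi\in\HH_{\ell_0}$ be a unit vector. It is cyclic for $\sigma$, hence for $\pi$. As $\sigma(\CC[H])$ is a full matrix algebra, there is $a\in\CC[H]$ such that $\sigma(a)$ is the orthogonal projection of $\HH_{\ell_0}$ onto $\CC\xi$. Then $\pi(aq)=\pi(a)P$ is the orthogonal projection of the whole space onto $\CC\xi$, and Lemma~\ref{Lem-RankOne} applies. The dimension is infinite because $Y$ is infinite.

Taking for $\sigma$ the trivial representation proves the theorem. \qed

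\subsection{Proof of Corollary~\ref{Cor-GLn}}
Let $\sigma$ and $\sigma'$ satisfy \eqref{Eq-Finite}. The first step, applied to $\sigma\oplus\sigma'$, gives a single $q$ which acts in both $\Ind_H^G\sigma$ and $\Ind_H^G\sigma'$ as the projection onto the summand indexed by $\ell_0$. Any equivalence between the induced representations therefore restricts to an equivalence between $\sigma$ and $\sigma'$. By the second step, it remains to find enough inequivalent finite dimensional irreducible representations of $H$ satisfying \eqref{Eq-Finite}.

(i) The dual of the infinite discrete group $\KK^*$ is an infinite compact group, hence uncountable. For $\chi$ in this dual, put
\[
\sigma_\chi(h)=\chi(h_{11}^{-n}\det h),\qquad h\in H.
\]
These one-dimensional representations are trivial on every $L_j$. They are distinct, since $\sigma_\chi(\diag(1,\dots,1,z))=\chi(z)$. They are also trivial on the scalar matrices, and hence so are the representations $\Ind_H^G\sigma_\chi$.

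(ii) Reduction modulo integers shows that $H\subset\SL_n(\ZZ)$ is residually finite. So its irreducible representations with finite image separate its points. Since $H$ is infinite, they fall into infinitely many equivalence classes, and all of them satisfy \eqref{Eq-Finite}. \qed

\end{document}
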